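# The power drawn by a granular gas from a vibrating wall, and the coexistence of resonant states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the power input of a vibrating wall into a gas of inelastic hard disks from the nonlinear Boltzmann equation. At small amplitude, one formula gives the power for any continuous, piecewise smooth waveform, any frequency and any Knudsen number. It contains both scaling relations found in simulations by McNamara and Barrat. We prove that periodic states exist, and determine their temperature and linear stability. The temperature need not be unique: below an explicit threshold of inelasticity, the number of coexisting stable states grows without bound as the Knudsen number decreases. A separate hydrodynamic estimate accounts for the transition and the gap seen in the simulations.

PACS numbers: 45.70.-n, 05.20.Dd, 51.10.+y

The temperature of a shaken granular gas settles where the work done by the walls makes up for the energy lost in collisions. Predicting it requires a law for the injected power $P_w$. McNamara and Barrat [1] simulated disks in a box of width $L$ and height $H$, driven by a wall of speed $V$ and period $\tau$. For a symmetric waveform they found two scalings,

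$$P_w=pVL\,F(V/U),\qquad P_w=\frac{pV^2\tau L}{H}\,G(U\tau/H), \tag{1}$$

where $p$ is the pressure and $U^2$ the energy per particle. The functions $F$ and $G$ were left undetermined, and the change from one law to the other at $U\tau/H\approx0.4$ was unexplained. Their data also skip the range $0.5\lesssim U\tau/H\lesssim0.8$, which they attributed to a resonance with sound. The aim of this paper is to derive a single law for $P_w$ and the states that it selects.

We consider $N$ disks of unit mass, radius $a$ and restitution coefficient $r$, without gravity. We take $\tau$ and the mean height $H$ as units. One elastic wall is fixed at $y=1$. The other is at $y=h(t)=\epsilon\phi(t)$ and has velocity $V(t)=\dot h$. The waveform $\phi=\sum_l\phi_le^{-2\pi ilt}$ is continuous, piecewise $C^2$, nonconstant and of zero mean. The remaining parameters are $\epsilon$, $r$ and the Knudsen number ${\rm Kn}=L/2aN$, the inverse of the number of layers. The distribution $f(t,y,\mathbf v)$, normalized to unit mass, obeys

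$$\mathcal Df\equiv(\partial_t+v_y\partial_y)f=Q(f,f),\qquad Q(f,g)=Q^+(f,g)-f\,\nu[g]. \tag{2}$$

Here $\nu[g]=(2/{\rm Kn})\int|\mathbf v-\mathbf v'|g(\mathbf v')d\mathbf v'$. With $\beta=(1+r)/2$, and components taken along a unit vector $\mathbf n$ and its normal $\mathbf t$, the gain term is

$$Q^+(f,g)=\frac1{\rm Kn}\int d\mathbf n\int_0^\infty q\,dq\int dw_t\,f(\mathbf u)g(\mathbf w),\qquad \mathbf u=\mathbf v+\beta q\mathbf n,\quad w_n=v_n-(1-\beta)q. \tag{3}$$

At the moving wall $f$ is invariant under $v_y\to2V-v_y$, and at the fixed wall under $v_y\to-v_y$. All functions are taken even in $v_x$ and independent of $x$, so lateral structures are excluded, as in [1]. Let $M$ be the Maxwellian of unit density and temperature $U^2$, and let $\|g\|=\operatorname{ess\,sup}e^{|\mathbf v|}|g|$. By a *state* we mean a nonnegative solution of period 1, with mean energy $U^2$, for which $\|f-M\|$ is below a small constant independent of $\epsilon$ and $r$.

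Earlier theories mostly replace the moving wall by a stationary source. Kumaran [2] averaged over uncorrelated impacts and obtained $F$ at small argument, a result akin to the wall formula of nuclear physics [3]. Soto [4] constructed a collision kernel for the limit of high frequency, and Soto and Mansour [5] a hydrodynamic heat source for that limit. None of these contains the resonances of the box. Goldshtein, Alexeev and Shapiro [6] did study resonant granular columns, using simulations and a hydrodynamic model with shocks. Resonances of elastic gases at a prescribed temperature have been computed from linearized kinetic models [7]. On the rigorous side, Mischler and Mouhot [8] and Tristani [9] treated nearly elastic gases heated in the bulk. We borrow from them the idea that an energy balance selects the temperature. We know of no earlier construction of solutions of (2) sustained by a deterministic moving wall.

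To state the results, let $J$ be minus the linearized collision operator at $r=U={\rm Kn}=1$. It acts on relative perturbations $\psi(\mathbf c)$, with the Maxwellian scalar product $\langle\cdot,\cdot\rangle$. We use the following standard facts [10]. The operator $J$ is self-adjoint and nonnegative, with null space spanned by $1,c_x,c_y,c^2$. It has the form $\nu(1-B)$, where the collision frequency $\nu$ is comparable to $1+|\mathbf c|$ and $B$ is compact on $L^2(\nu M)$. Define

$$X_k(z)=\big\langle c_y^2,(z+ikc_y+J/{\rm Kn})^{-1}c_y^2\big\rangle,\qquad \zeta(\Omega)=\sum_{k\in\pi\mathbb Z}X_k(-i\Omega), \tag{4}$$

$$R(U)=\frac{\rm Kn}{\sqrt\pi}\sum_{l\ne0}|\phi_l|^2\,\Omega_l^2\operatorname{Re}\zeta(\Omega_l),\qquad \Omega_l=2\pi l/U. \tag{5}$$

Fix $\phi$, ${\rm Kn}$ and a compact interval of positive values of $U$, and let $\epsilon$ and $1-r$ be small. The error terms below refer to $\epsilon\to0$.

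**(I)** *Every state satisfies, in the original units,*

$$P_w=\frac{pL}{U}\sum_{l\neq0}|V_l|^2\operatorname{Re}\zeta\!\left(\frac{2\pi lH}{U\tau}\right)[1+o(1)], \tag{6}$$

*where $V_l$ are the Fourier coefficients of the wall velocity. Moreover $\operatorname{Re}\zeta(\Omega)\to\sqrt{8/\pi}$ as $\Omega\to\infty$.*

**(II)** *Every state satisfies $(1-r^2)/\epsilon^2=R(U)+o(1)$. Conversely, let $R(U_0)=\mu$, $R'(U_0)\ne0$ and $1-r^2=\mu\epsilon^2$. For small $\epsilon$ there is exactly one state with $U$ near $U_0$. It has the real Floquet exponent*

$$\lambda=\epsilon^2\,\frac{\sqrt\pi\,U_0^2}{2\,{\rm Kn}}\,R'(U_0)\,[1+o(1)], \tag{7}$$

*and all its other exponents at fixed $N$ have negative real part.*

**(III)** *Let $\Gamma\approx0.43$ be the sound damping constant defined before Eq. (17), and put*

$$R_*=\frac{8}{\sqrt\pi\,\Gamma}\max_l|\phi_l|^2. \tag{8}$$

*Fix an integer $m$ and $0<\mu_0<R_*$. If ${\rm Kn}$ is small enough, then for almost every $\mu\in(\mu_0,R_*)$ and all sufficiently small $\epsilon$, the gas with $1-r^2=\mu\epsilon^2$ has at least $m$ linearly stable and $m$ unstable states.*

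For the triangular wave of [1], Eq. (6) is the second scaling in (1), with

$$G(s)=\frac{8}{\pi^2s}\sum_{l=1,3,5,\dots}\frac{\operatorname{Re}\zeta(2\pi l/s)}{l^2}.$$

As $s\to0$ it becomes the first scaling, with the known slope $F(x)\simeq\sqrt{8/\pi}\,x$ [2,4]. At small amplitude the two laws are therefore one.

We start the proof by prescribing $U$ and adding a term that absorbs any excess of energy. Write $f=M+g$ and $\theta=v^2/2U^2-1$, and let $[g]$ be the integral of $g$ over one period, the box and all velocities. Consider

$$\mathcal Df=Q(f,f)-\Pi g,\qquad \Pi g=M\big([g]+\theta\,[\theta g]\big). \tag{9}$$

Integrating (9) gives $[g]=0$. Multiplying by $v^2/2$ and integrating gives

$$P_w-P_d=U^2[\theta g]=E-U^2. \tag{10}$$

Here $E$ is the mean energy, $P_d$ is the mean collisional loss, and $P_w$ is the time average of $V\int(v_y-V)^2f|_{y=h}\,d\mathbf v$. The states are thus exactly the small nonnegative solutions of (9) with $P_w=P_d$. We shall solve (9) for each $U$ and then impose this one condition.

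The first ingredient is a bound on the collisions, uniform in $r$:

$$|Q^+(f,g)|\le C(1+|\mathbf v|)^{1/2}e^{-|\mathbf v|}\,\|f\|\,\|g\|. \tag{11}$$

To prove it, put $f=g=e^{-|\mathbf v|}$ in (3). The integral over $w_t$ is at most $C(1+|w_n|)^{1/2}e^{-|w_n|}$. Use $u_n$ as a variable in place of $q=u_n-w_n$. Since $v_n=(1-\beta)u_n+\beta w_n$ and $u_t=v_t$, convexity gives

$$|\mathbf v|\le(1-\beta)|\mathbf u|+\beta(w_n^2+v_t^2)^{1/2}.$$

We now bound the exponent $\Theta=|\mathbf u|+|w_n|-|\mathbf v|$, using $(x^2+y^2)^{1/2}\le x+y/2$ for $0\le y\le x$.

- If $|w_n|\ge|v_t|$, then $\Theta\ge|\mathbf u|/4\ge(|u_n|+|v_t|)/8$. The prefactor is at most $C(1+|\mathbf v|+|u_n|)^{3/2}$, and the angular integral of $e^{-|v_t|/8}$ is at most $C/(1+|\mathbf v|)$.
- If $|w_n|<|v_t|$, then $\Theta\ge|w_n|/2+u_n^2/(4|\mathbf v|+2|u_n|)$. The prefactor times $e^{-|w_n|/4}$ is at most $C(1+|u_n|)$. At fixed $u_n$, the angular integral of the remaining $e^{-|w_n|/4}$ is at most $C(1+|\mathbf v|)^{-1/2}$. The integral over $u_n$ then contributes $C(1+|\mathbf v|)$.

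Both cases give (11). With $\nu=\nu[M]$, it follows that $\|\nu^{-1}Q(f,g)\|\le C\|f\|\|g\|$. Also $\|\nu^{-1}Q(M,M)\|\le C(1-r)$, as one sees by differentiating (3) in $\beta$.

We shall twice use a standard fact about changes of variables. Let densities $\rho_i$ converge to $\rho$ in $L^1$. Let maps $\Phi_i$ converge in $C^1$, near almost every point, to a map $\Phi$ whose derivative is onto. Then the image of $\rho$ under $\Phi$ has a density, and the images of $\rho_i$ under $\Phi_i$ converge to it in total variation. Indeed, $\rho$ can be approximated by finitely many continuous bumps, on each of which the components of $\Phi_i$ serve as coordinates.

Call a velocity operator *regular* if its kernel, multiplied by $e^{|\mathbf v|-|\mathbf v'|}$, is a continuous function of $\mathbf v$ with values in $L^1(d\mathbf v')$ and vanishes as $|\mathbf v|\to\infty$. Such an operator is a norm limit of finite sums of kernels $a_1(\mathbf v)a_2(\mathbf v')$ with smooth factors of compact support. Put

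$$\mathcal Kg=Q^+(g,M)+Q^+(M,g)-M\nu[g].$$

Each of the three terms of $\nu^{-1}\mathcal K$ is regular and norm continuous in $r$ and $U$. For the last term this is immediate. For the other two, the decay follows from (11), and the continuity from the fact just stated. The maps $(\mathbf n,q)\mapsto\mathbf u$ and $(\mathbf n,w_t)\mapsto\mathbf w$ have Jacobians of modulus $\beta^2q$ and $|v_t-w_t|$, which are nonzero almost everywhere.

The second ingredient is the free flight between the walls. This billiard flow is defined almost everywhere and preserves volume. We label positions by $\xi=(y-h)/(1-h)$, so that the function space does not depend on $\epsilon$. Follow a trajectory backward for a time $\sigma$, and let $\Lambda(\sigma)$ be the integral of $\nu$ along it.

Between two visits to the fixed wall, $|v_y|$ changes by at most $3V_{\max}$. A single impact changes it by at most $2V_{\max}$, and repeated impacts are possible only if it is at most $3V_{\max}$ throughout. The number of visits is at most $C(1+\Lambda)$. Hence

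$$\big|\,|\mathbf v(\sigma)|-|\mathbf v|\,\big|\le C\epsilon(1+\Lambda). \tag{12}$$

Define $\mathcal GS=\int_0^\infty e^{-\lambda\sigma-\Lambda}S\,d\Lambda$, with $S$ evaluated along the backward trajectory. This is the periodic solution of $(\lambda+\mathcal D+\nu)g=\nu S$ with the wall conditions. The parameter $\lambda$ is zero except in the stability analysis, where it ranges over a compact part of the strip $\operatorname{Re}\lambda\ge0$, $|\operatorname{Im}\lambda|\le\pi$.

By (12), $\|\mathcal G\|\le2$ for small $\epsilon$, and the same bound holds for the values of $\mathcal GS$ at the walls. At $\lambda=0$ the function

$$b=\mathcal GM-M=\int_0^\infty e^{-\Lambda}\big(M(\mathbf v(\sigma))-M(\mathbf v)\big)d\Lambda$$

satisfies $\|b\|\le C\epsilon$, again by (12). With $\mathcal A=\nu^{-1}(\mathcal K-\Pi)$, Eq. (9) becomes

$$(1-\mathcal{GA})g=b+\mathcal G\nu^{-1}\big(Q(M,M)+Q(g,g)\big). \tag{13}$$

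The main difficulty is to invert $1-\mathcal{GA}$. The wall shifts velocities, so $\mathcal G$ does not converge in norm as $\epsilon\to0$. The remedy is to place a collision on each side of the flight, as in the iteration of Vidav and Guo [11]. Call a set of parameters $(\epsilon,r,U,\lambda)$ with $\epsilon=0$ and $r=1$ an *elastic point*. We claim that, for regular $A_1$ and $A_2$, the operator $A_1\mathcal GA_2$ is compact at each elastic point and norm continuous there.

It suffices to treat product kernels of compact support. The operator at $(t,\xi)$ is then determined by the image of a density in $(\sigma,\mathbf v)$, bounded by $Ce^{-c\sigma}$, under the map

$$(\sigma,\mathbf v)\mapsto\big(t-\sigma,\ \xi(\sigma)\big).$$

Take any sequence of parameters tending to the elastic point, together with starting points $(t_i,\xi_i)\to(t,\xi)$. The limiting map has Jacobian $\pm\sigma$ in $(\sigma,v_y)$. For almost every $(\sigma,v_y)$, the limiting trajectory has finitely many transversal reflections, does not end on a wall, and meets no corner of the waveform at positive $\sigma$. Near such a point the maps converge in $C^1$, by the implicit function theorem for the reflection times.

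One case needs care: the starting points may approach the moving wall at a corner of the waveform. The first reflection then falls on that corner for at most one value of $v_y$. We pass to a subsequence along which this value converges, possibly to infinity, and discard its limit.

The densities converge by dominated convergence, so their images converge in total variation. Since the sequence of starting points was arbitrary, the convergence is uniform in $(t,\xi)$, and the limiting kernel is continuous in $(t,\xi)$. This gives norm continuity, and compactness by the Arzelà–Ascoli theorem. The claim extends to products containing $\nu^{-1}\Pi$, which is a regular operator composed with an average over $(t,\xi)$.

We next show that $1-\mathcal{GA}$ is injective at an elastic point. Extend $g$ by $g(-y,-v_y)=g(y,v_y)$ to a circle of length 2. Its Fourier coefficients in $t$ and $y$ obey equations of the form

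$$(z+ikv_y+\nu-\mathcal K)\hat g=S,\qquad z=\lambda-2\pi il,\quad k\in\pi\mathbb Z. \tag{14}$$

Any solution with $\|\hat g\|<\infty$ lies in $L^2(\nu/M)$, provided $S$ is a polynomial times $M$. This follows by the splitting method of [12]. Write $\hat g=m_k\nu^{-1}(\mathcal K\hat g+S)$, where $m_k=\nu/(\nu+z+ikv_y)$ has modulus at most 1. Cut the output of $\nu^{-1}\mathcal K$ at a large speed. The fast part has norm below $1/2$ in both spaces, by regularity in one and compactness in the other. The slow part maps $\hat g$ into both spaces. The Neumann series for $\hat g$ therefore converges in both.

If $S=0$, the real part of the scalar product of (14) with $\hat g$ shows that $\hat g/M$ is a collision invariant. Then $(z+ikv_y)\hat g=0$, so $\hat g=0$ unless $z=k=0$. By the Fredholm alternative, the resolvent in (4) exists and is analytic in $z$ near every point with $\operatorname{Re}z\ge0$ and $(z,k)\ne(0,0)$.

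The operator $\Pi$ acts only on the mode $l=k=0$, where it is the orthogonal projection on $M$ and $\theta M$. The same scalar product shows that $\hat g/M$ is then an invariant orthogonal to $1$ and $\theta$. It is also even in $v_x$ and $v_y$, so it vanishes. This proves injectivity.

Now let $T=\mathcal{AG}$, let $T_0$ be its value at an elastic point, and put $\Delta=T-T_0$. Since $T_0^2$ is compact and $1-T_0$ is injective, $Y=(1-T_0)^{-1}$ exists. The claim above gives $\Delta T_0\to0$ and $\Delta^2\to0$ in norm. Using $Y=1+T_0Y$, we find

$$(Y\Delta)^2=Y\Delta^2+Y(\Delta T_0)Y\Delta\to0 .$$

Hence $1-T=(1-T_0)(1-Y\Delta)$ has a uniformly bounded inverse near the elastic point. So does $1-\mathcal{GA}$, whose inverse is $1+\mathcal G(1-T)^{-1}\mathcal A$. Compactness of the range of $(U,\lambda)$ makes the bound uniform.

The contraction principle now gives a unique solution of (13) in a fixed small ball. The operators in (13) are smooth in $U$ in norm, and the $U$ derivatives of $b$ and $Q(M,M)$ obey the same bounds as these functions. Therefore

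$$\|\partial_U^ig\|\le C(\epsilon+1-r),\qquad i=0,1,2. \tag{15}$$

When $\Pi g=0$, the solution $f$ is nonnegative. Indeed, $\nu/2\le\nu[f]\le2\nu$, so $f$ is given by a flight integral with rate $\nu[f]$ and source $Q^+(f,f)$. This source is at least $-Q^+(f_+,f_-)-Q^+(f_-,f_+)$, where $f_\pm$ are the positive and negative parts of $f$. We have $f_+\le M+|g|$, and $f_-$ is supported where $|g|>M$, at speeds that diverge as $\|g\|\to0$. Regularity of the gain terms and (11) then give $\|f_-\|\le\frac12\|f_-\|$, so $f_-=0$.

We can now compute the power. A collision dissipates $(1-r^2)q^2/4$, and averaging gives

$$P_d=\sqrt\pi\,(1-r^2)\,U^3\,{\rm Kn}^{-1}\big(1+O(\|g\|)\big).$$

Since $V$ has zero mean, $P_w$ is the time average of $V^3+V\int(v_y-V)^2g|_{y=h}\,d\mathbf v$. Thus $|P_w|\le C\epsilon(\epsilon+1-r)$, and $P_w=P_d$ forces $1-r=O(\epsilon^2)$.

So let $\mu=(1-r^2)/\epsilon^2$ stay bounded. By (15), $g/\epsilon$ and its values at the walls have weak-star limits along subsequences. Call the limit $g_1$. The terms $Q(M,M)/\epsilon$ and $Q(g,g)/\epsilon$ vanish in the limit. The condition at the moving wall reads

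$$g(v_y)-g(2V-v_y)=M(v_y-2V)-M(v_y),$$

and it tends weakly to $g_1(v_y)-g_1(-v_y)=2\dot\phi\,v_yM/U^2$. Passing to the limit in Green's formula, we find that the mirror extension of $g_1$ obeys

$$(\mathcal D+\nu-\mathcal K+\Pi)g_1=2\dot\phi(t)\,\delta(y)\,v_y^2M/U^2 .$$

Its Fourier coefficients with $l\ne0$ solve (14) with $\lambda=0$ and $S=-2\pi il\phi_l\,v_y^2M/U^2$. They are therefore independent of the subsequence. Setting $\mathbf v=U\mathbf c$ gives

$$\int v_y^2\,\hat g_1\,d\mathbf v=-2\pi il\phi_l\,U\,X_k(-i\Omega_l).$$

By momentum balance, each time harmonic of $\int v_y^2g_1d\mathbf v$ is a Lipschitz function on the circle. Its Fourier series converges absolutely to its value at the wall, and this sum is the one defining $\zeta$. Parseval's identity in time now yields

$$P_w/\epsilon^2\to U\sum_l(2\pi l)^2|\phi_l|^2\operatorname{Re}\zeta(\Omega_l).$$

The limit is positive, because every $\operatorname{Re}X_k$ is nonnegative and $\operatorname{Re}X_0>0$. Since $p=U^2+O(\epsilon)$, this proves (6). The bounds (15) upgrade the convergence to

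$$\frac{P_w-P_d}{\epsilon^2}-\frac{\sqrt\pi\,U^3}{\rm Kn}\big(R(U)-\mu\big)\to0\quad\text{in }C^1\text{ as a function of }U. \tag{16}$$

The balance law, existence and local uniqueness in (II) follow.

To decide stability, we look for perturbations $e^{\lambda t}\eta$, with $\eta$ periodic, of zero mass and of finite norm. They obey $(\lambda+\mathcal D-\mathcal L_f)\eta=0$, where $\mathcal L_f\eta=Q(f,\eta)+Q(\eta,f)$. We may take $|\operatorname{Im}\lambda|\le\pi$. Large $\operatorname{Re}\lambda$ is excluded, since $\|\mathcal{GA}\|$ is then small.

On the rest of the strip, and slightly to its left, the inversion above gives a unique solution of

$$(\lambda+\mathcal D-\mathcal L_f+\Pi)\eta_\lambda=\theta M .$$

It has zero mass, so $\lambda$ is an exponent exactly when $W(\lambda)\equiv[\theta\eta_\lambda]=1$. The function $\theta M/(1+\lambda)$ solves this equation up to an error that vanishes with $\epsilon$, by the estimate used for $b$. The analytic function $W$ therefore tends uniformly to $1/(1+\lambda)$. By Rouché's theorem there is exactly one exponent in this region. It is real, and equals $(W(0)-1)(1+o(1))$.

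To find $W(0)$, note that $\Pi g=\theta M(E-U^2)/U^2$, and differentiate (9) in $U$ at a state. Since $[\theta\,\partial_Uf]=E'/U^2$, we obtain

$$(\mathcal D-\mathcal L_f+\Pi)\,\partial_Uf=2\theta M/U .$$

Hence $W(0)=E'/2U$, and (10) gives $W(0)-1=(P_w-P_d)'/2U$. With (16), this proves (7).

It remains to study $\zeta$, first at high frequency. Write $J/{\rm Kn}=\nu(1-B)$, $m_k=\nu/(\nu-i\Omega+ikc_y)$ and $s=c_y^2/\nu$. Let $(\cdot,\cdot)$ and $|\cdot|_\nu$ be the product and norm of $L^2(\nu M)$. As $\Omega\to\infty$, $m_k$ tends strongly to zero, uniformly in $k$. Since $B$ is compact, $Bm_k$ tends to zero in norm, and for large $\Omega$

$$|X_k-(s,m_ks)|\le2\,|m_ks|_\nu\,|Bm_ks|_\nu .$$

Summing the Lorentzians gives

$$\sum_k\operatorname{Re}(s,m_ks)=\sum_k|m_ks|_\nu^2=\Big\langle|c_y|^3,\operatorname{Re}\coth\frac{\nu-i\Omega}{|c_y|}\Big\rangle .$$

By the Riemann–Lebesgue lemma this tends to $\langle|c_y|^3,1\rangle=\sqrt{8/\pi}$.

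For smooth $\psi$ of compact support, $(\psi,m_ks)$ tends to zero for each $k$. It is also bounded by $C/(1+|k|)$, as one sees by writing $m_k$ as a Laplace integral and integrating by parts twice in $c_y$. Approximating $B$ by finite rank operators, we get $\sum_k|Bm_ks|_\nu^2\to0$. The Cauchy–Schwarz inequality completes the proof of (I).

At lower frequencies the box resonates, and the height of each peak can be bounded at every Knudsen number. The sound modes are $s_\pm=c^2/4\pm c_y/\sqrt2$. They satisfy $\langle s_\pm,c_y^2\rangle=1$, and $\chi_\pm=(c_y\mp\sqrt2)s_\pm$ is orthogonal to the collision invariants. Let $\Gamma=\langle\chi_\pm,J^{-1}\chi_\pm\rangle$. This is half the viscosity plus a quarter of the heat conductivity, in units where $U=2a=1$. The known values [13] give $\Gamma\approx0.43$.

Take $k=\pm\pi j$ and $\Omega=\sqrt2\pi j$, with $j\ge1$, and let $(-i\Omega+ikc_y+J/{\rm Kn})\psi=c_y^2$. The product with $s_\pm$ gives $ik\langle\chi_\pm,\psi\rangle=1$. The product with $\psi$ gives $\langle\psi,J\psi\rangle={\rm Kn}\operatorname{Re}X_k$. By the Cauchy–Schwarz inequality, $1\le k^2\,\Gamma\,{\rm Kn}\operatorname{Re}X_k$. Adding the two signs of $k$,

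$$\Omega^2\operatorname{Re}\zeta(\Omega)\ge\frac{4}{\Gamma\,{\rm Kn}}\qquad\text{at }\Omega=\sqrt2\,\pi j. \tag{17}$$

If $l>0$ attains the maximum in (8), it follows that $R(U_j)\ge R_*$ at every $U_j=\sqrt2\,l/j$. This bound depends neither on $j$ nor on ${\rm Kn}$.

Between the peaks $R$ must be small, because of a sum rule. For real $z>0$, let $(z+ikc_y+J/{\rm Kn})\psi=c_y^2$. The products with $c_y$ and with $\psi$ give

$$z\langle c_y,\psi\rangle=-ikX_k,\qquad z\langle\psi,\psi\rangle\le|X_k| .$$

Bessel's inequality gives $\langle\psi,\psi\rangle\ge|\langle c_y,\psi\rangle|^2+|X_k|^2/3$. Together these imply $|X_k(z)|\le3z/(z^2+3k^2)$.

Each $\operatorname{Re}X_k$ is a nonnegative harmonic function in the right half plane, so it dominates the Poisson integral of its boundary values. Summing over $k$,

$$\frac1\pi\int_{-\infty}^\infty\frac{z\operatorname{Re}\zeta(\Omega)}{z^2+\Omega^2}\,d\Omega\le\sqrt3\coth\frac z{\sqrt3}.$$

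Set $z=2\pi|l|$, for which the right side is below 2, and substitute $\Omega=z/U$. Summing over the harmonics gives

$$\int_0^\infty\frac{U^2R(U)}{1+U^2}\,dU\le\sqrt\pi\,{\rm Kn}\int_0^1\dot\phi^2\,dt. \tag{18}$$

For small ${\rm Kn}$, therefore, $R$ falls below $\mu_0$ in each of the intervals $(U_{j+1},U_j)$, $j=1,\dots,m$, while it is at least $R_*$ at their ends. By Sard's theorem, almost every $\mu\in(\mu_0,R_*)$ is a regular value of $R$. Each interval then contains a root of $R=\mu$ with $R'<0$ and another with $R'>0$. Statement (II) turns these into a stable and an unstable state, which proves (III).

The simulations of [1] had area fraction $\alpha=0.25$, outside the Boltzmann regime. The comparison that follows is thus an estimate, not part of the proof. We keep (6) and the stability criterion, and take $\zeta$ from linear acoustics. The scaled particle equation of state [14], $p=nU^2/(1-\alpha)^2$, with $n$ the number density, gives the sound speed

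$$c_s=U\sqrt{2-\alpha^2}\,/(1-\alpha)^2\approx2.47\,U .$$

The acoustic impedance $nc_s=(p/U)\sqrt{2-\alpha^2}$ hardly depends on density at fixed $p/U$, which explains why the pressure is a good scaling variable. The Enskog coefficients [13] give an amplitude decay rate of about $4.9\,Ua\,k^2$ for sound of wavenumber $k$. For $H=50a$ we obtain

$$\zeta\approx1.39\coth(0.39x^2-i\pi x),\qquad x=\frac{2H}{c_s\tau}=\frac{0.81H}{U\tau}. \tag{19}$$

The resonances $x=1,2,3$ lie at $U\tau/H=0.81$, $0.40$ and $0.27$. They multiply $\operatorname{Re}\zeta$ by $2.7$, $1.09$ and $1.002$. We therefore identify the critical value $0.4$ with the second resonance, the last to survive the damping.

The overtones of the triangular wave are strongly damped, so

$$R\propto x^2\Big[\operatorname{Re}\coth(0.39x^2-i\pi x)+\frac{\pi^2}{8}-1\Big].$$

This function has a maximum of $2.93$ near $x=1.00$ and a minimum near $x=1.29$. It returns to $2.93$ at $x\approx1.65$. States with $0.63<U\tau/H<0.81$ are then unstable. A gas that follows the hot branch as $r$ decreases jumps from $U\tau/H\approx0.81$ to $0.49$. The gap reported in [1] runs from $0.8$ to $0.5$. No parameter has been fitted, although [1] scales with the smallest height of the box, which differs from the mean height by up to about 5%.

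Statements (I)–(III) concern small amplitudes at fixed ${\rm Kn}$. They do not give $F$ when $V$ is comparable to $U$, and they do not cover the shocks of [6] or lateral instabilities. Within these limits they suggest tests in microgravity or by simulation. The temperature should show hysteresis when the amplitude is swept up and down. For a sinusoidal wall of small enough amplitude $A$, a dilute gas with many layers should have several stable temperatures when $1-r^2<2.6\,(A/H)^2$. Finally, the damping in (19) scales as $x^2a/H$, so the value $0.4$ should not be universal. In much taller boxes it should decrease roughly as $H^{-1/2}$, as further resonances appear.

---

[1] S. McNamara and J.-L. Barrat, Phys. Rev. E **55**, 7767 (1997); cond-mat/9609066.

[2] V. Kumaran, Phys. Rev. E **57**, 5660 (1998).

[3] J. Błocki *et al.*, Ann. Phys. (N.Y.) **113**, 330 (1978).

[4] R. Soto, Phys. Rev. E **69**, 061305 (2004).

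[5] R. Soto and M. Malek Mansour, Physica A **369**, 301 (2006).

[6] A. Goldshtein, A. Alexeev and M. Shapiro, Phys. Rev. E **59**, 6967 (1999).

[7] D. Kalempa and F. Sharipov, Phys. Fluids **21**, 103601 (2009); L. Desvillettes and S. Lorenzani, Phys. Fluids **24**, 092001 (2012).

[8] S. Mischler and C. Mouhot, Discrete Contin. Dyn. Syst. **24**, 159 (2009).

[9] I. Tristani, J. Funct. Anal. **270**, 1922 (2016).

[10] C. Cercignani, R. Illner and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, 1994). For compactness in two dimensions, see C. D. Levermore and W. Sun, Kinet. Relat. Models **3**, 335 (2010).

[11] I. Vidav, J. Math. Anal. Appl. **30**, 264 (1970); Y. Guo, Arch. Ration. Mech. Anal. **197**, 713 (2010).

[12] M. P. Gualdani, S. Mischler and C. Mouhot, Mém. Soc. Math. Fr. **153** (2017).

[13] D. M. Gass, J. Chem. Phys. **54**, 1898 (1971).

[14] E. Helfand, H. L. Frisch and J. L. Lebowitz, J. Chem. Phys. **34**, 1037 (1961).
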